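# The optimal concentration exponent of every monotone risk measure

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how well a risk measure can be estimated from $n$ i.i.d. samples, assuming only that it is monotone in stochastic order. The unknown distribution may belong to any class that is closed under shrinking towards zero. Let $\gamma$ be the least Chernoff information between two distributions of the class whose risks differ by more than $2\epsilon$. For $\gamma\le1$, the minimax probability of an error above $\epsilon$ is $\exp(-(1+o(1))n\gamma)$ as $n\gamma/\log n\to\infty$, with explicit remainders that do not otherwise depend on the risk measure or the class. The threshold $\log n$ has the right order: for one coherent risk measure, every estimator fails with probability nearly $1/2$ although $n\gamma\ge c\log n$. A single winsorized sample is also shown to be optimal at each distribution, for all monotone risk measures at once, up to a universal factor in the sample size when the failure probability is at most $1/n$. Consequences include exponential concentration under heavy tails and an answer to a question of Prashanth and Bhat on risk-sensitive bandits.

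## 1 Introduction

Concentration bounds for risk estimates have mostly been proved for one risk measure at a time. Prashanth and Bhat (2022) gave a unified treatment through continuity in the Wasserstein distance. It covers conditional value-at-risk (CVaR), optimized certainty equivalents, spectral risk measures, shortfall risk and cumulative prospect theory (CPT). Their results are upper bounds, and under heavy tails they decay only polynomially for large deviations. They ask whether truncation improves this decay, what holds for CPT-type measures under heavy tails, and whether their bandit regret can be improved.

Behind these questions is a general one. *Given a risk measure and a tail assumption, what is the best concentration bound that any estimator can satisfy?* We answer it without assuming continuity, convexity or a representation of the risk measure. The results are as follows.

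1. Let $p_n(\epsilon)$ be the minimax probability of an error above $\epsilon$, and let $\gamma$ be as in the abstract. If $1/n\le\gamma\le1$, then
$$e^{-n\gamma-6(n\gamma)^{2/3}}\ \le\ p_n(\epsilon)\ \le\ 2e^{-n\gamma+2\sqrt{n\gamma(3+\log n)}}.$$
2. The term $\log n$ cannot be replaced by $o(\log n)$, even for a fixed coherent risk measure under a fourth moment bound.
3. The winsorized plug-in estimator, which needs no tail information, is optimal at every individual distribution, up to a universal factor in the sample size, for failure probabilities $\delta\le1/n$.
4. Monotone Wasserstein-Lipschitz risk measures admit the Gaussian exponent under a second moment bound. CPT values concentrate exponentially under a moment bound.
5. For CPT bandits with $\alpha$-Hölder weights and sub-Gaussian arms, regret of order $\sum_i\Delta_i^{1-2/\alpha}\log n$ is achievable for every $\alpha\in(0,1]$.

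*Related work.* Two-point lower bounds are tight up to constants for linear functionals on convex classes (Donoho and Liu, 1991; Polyanskiy and Wu, 2019). Juditsky and Nemirovski (2020) extend this to functionals whose level sets are unions of few convex sets. For the mean under heavy tails, sharp results are due to Catoni (2012), Lee and Valiant (2022) and van Parys and Zwart (2026). Dang et al. (2023) prove optimality at each distribution for the mean, and the likelihood ratio bound $2$ in Section 6 follows their work. For risk measures, Bartl and Tangpi (2020) give plug-in rates in the convex case, and Bartl and Eckstein (2024) give an optimal-order estimator of CVaR. Chang (2026) studies asymptotically optimal bandit policies for continuous risk functionals. To our knowledge, neither the exponent for general monotone functionals nor the necessity of the threshold was known.

Several ingredients come from elsewhere. Guo et al. (2019, 2021) compare the empirical distribution, in stochastic order, with a law that is close to the truth in relative entropy or Hellinger distance. They use a deterministic envelope and lose logarithmic factors. We use the concave majorant of the uniform empirical distribution, whose face structure is classical (Groeneboom and Pyke, 1983), and this preserves the leading constant. Relative entropy confidence sets go back to Hoeffding (1965); see also Van Parys et al. (2021) and, for CVaR, Agrawal et al. (2021). The counterexample uses the soft-covering idea of Wyner (1975).

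Sections 2 and 3 introduce the tools and the estimators, and Section 4 tabulates the results. Sections 5–7 give the concentration bounds, and Section 8 treats bandits. The proofs are in Section 9.

## 2 Relative entropy and stochastic order

We identify a law on $\mathbb R$ with its distribution function. Write $F\preceq G$ if $F(x)\ge G(x)$ for all $x$, so that $G$ describes the larger loss. Relative entropy is denoted by $D(\cdot\|\cdot)$. For laws with densities $f,g$ relative to a common measure, the Chernoff information and the Hellinger distance are given by
$$\mathsf C(F,G)=-\inf_{0<s<1}\log\int f^sg^{1-s},\qquad h^2(F,G)=\int(\sqrt f-\sqrt g)^2 .$$
We use the standard inequalities $h^2\le 2\mathsf C$ and $h^2\le D\le\chi^2$. Jensen's inequality gives, for every law $Q$,
$$\mathsf C(F,G)\le\max\{D(Q\|F),D(Q\|G)\}.\tag{1}$$

Let $F_n$ be the empirical distribution of $n$ i.i.d. samples from $F$, and put
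$$\ell_n=3+\log n,\qquad \psi_n(x)=\exp\big(-x+2\sqrt{x\ell_n}\big),\qquad r_n(\delta)=\Big(\sqrt{\log(2/\delta)}+2\sqrt{\ell_n}\Big)^2 .$$
Then $2\psi_n(r_n(\delta))\le\delta$.

**Lemma 1.** *For every $F$ and $n$, the sample can be realized jointly with a random concave distribution function $H$ on $[0,1]$, with density $g$, such that $F_n\le H\circ F$ pointwise and*
$$\mathbb P\Big(n\int_0^1g\log g>x\Big)\le\psi_n(x)\qquad\text{for all }x\ge0 .$$

*Proof.* See Section 9.1.

The law $H\circ F$ is the image of $g$ under $F^{-1}$, and $F$ is the image of the uniform density. Data processing and reflection therefore give the following.

**Corollary 2.** *Let $t>0$. With probability at least $1-\psi_n(nt)$, there is a law $Q\preceq F_n$ with $D(Q\|F)\le t$. The same statement holds with $Q\succeq F_n$.*

The lower bounds need a version of Chernoff's theorem that is uniform over pairs. Let $A_n(F,G)=\int\min\{f^{\otimes n},g^{\otimes n}\}$, the least sum of the two error probabilities of a test.

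**Lemma 3.** *We always have $A_n(F,G)\ge\frac12e^{-2n\mathsf C(F,G)}$. If $\mathsf C(F,G)\le6/5$ and $r\ge\max\{1,n\mathsf C(F,G)\}$, then $A_n(F,G)\ge2e^{-r-6r^{2/3}}$.*

*Proof.* See Section 9.1.

## 3 Risk measures and estimators

**Definition 4.** A set $\mathcal P$ of laws is a *tail class* if, whenever the law of $X$ is in $\mathcal P$ and $Y$ lies between $0$ and $X$ almost surely, the law of $Y$ is in $\mathcal P$. A risk measure $\rho:\mathcal P\to\mathbb R$ is *monotone* if $F\preceq G$ implies $\rho(F)\le\rho(G)$.

The bounded, sub-Gaussian and sub-exponential classes of Prashanth and Bhat are tail classes, as is
$$\mathcal M_p(B)=\Big\{F:\int|x|^p\,dF\le B^p\Big\}.$$
All the risk measures named in Section 1 are monotone. So are value-at-risk, rank-dependent utility and every law-invariant convex risk measure.

### 3.1 The midpoint estimator

For $t>0$, define
$$\mathcal U_t=\{G\in\mathcal P: D(Q\|G)\le t\text{ for some }Q\preceq F_n\},\qquad \rho^+(t)=\sup_{\mathcal U_t}\rho,$$
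$$\mathcal L_t=\{G\in\mathcal P: D(Q\|G)\le t\text{ for some }Q\succeq F_n\},\qquad \rho^-(t)=\inf_{\mathcal L_t}\rho .$$
The estimator is $\rho_{n,t}=\frac12(\rho^-(t)+\rho^+(t))$ if both terms are finite, and $0$ otherwise. Both $\rho^\pm(t)$ are nondecreasing in each sample point, so they are measurable for the completion of $F^{\otimes n}$. We work with completed measures throughout.

The quantity that governs estimation is
$$\gamma(\epsilon)=\inf\{\mathsf C(F,G):F,G\in\mathcal P,\ \rho(F)-\rho(G)>2\epsilon\}.$$

**Lemma 5.** *Let $\rho$ be monotone on a tail class, and let $t<\gamma(\epsilon)$. For every sample, all $G\in\mathcal U_t$ and $G'\in\mathcal L_t$ satisfy $\rho(G)-\rho(G')\le2\epsilon$.*

*Proof.* See Section 9.2.

### 3.2 The winsorized estimator

Let $X_{(1)}\le\dots\le X_{(n)}$ be the order statistics. Clip every sample point to $[X_{(k)},X_{(n-k+1)}]$, and let $\widehat F_{n,k}$ be the resulting empirical distribution. The second estimator is $\rho(\widehat F_{n,k})$.

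## 4 Map of the results

Each exponent $t$ in the table gives $p_n(\epsilon)\le2\psi_n(nt)$. All risk measures are monotone.

| Risk measure | Class | Exponent | Reference |
|---|---|---|---|
| Arbitrary | Any tail class | $\gamma(\epsilon)$ | Theorem 6 |
| $L$-Lipschitz in $W_1$ | $\mathcal M_2(B)$ | $\epsilon^2/(2L^2B^2)$ | Corollary 10 |
| $L$-Lipschitz in $W_1$ | $\mathcal M_p(B)$, $1<p<2$ | $c\epsilon^{p/(p-1)}$ | Corollary 10 |
| CPT, $\alpha$-Hölder weights | $\mathcal M_p(B)$, $\alpha p>2$ | $c\epsilon^{2/\alpha}$ | Corollary 11 |
| CPT, $\alpha$-Hölder weights | $\mathcal M_p(B)$, $1<\alpha p<2$ | $c\epsilon^{p/(\alpha p-1)}$ | Corollary 11 |
| CPT, Tversky–Kahneman weights | $\mathcal M_{10}(B)$ | $c\epsilon^2$ | Corollary 11 |

## 5 Concentration bounds for tail classes

### 5.1 The optimal exponent

Define
$$p_n(\epsilon)=\inf_{\hat\rho}\ \sup_{F\in\mathcal P}\ \mathbb P_F\big(|\hat\rho-\rho(F)|>\epsilon\big),$$
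where the infimum is over all estimators based on $n$ samples.

**Theorem 6.** *Let $\rho$ be monotone on a tail class $\mathcal P$. Fix $\epsilon>0$ and $n\ge1$, and write $\gamma=\gamma(\epsilon)$.*

*(a) For $0<t<\gamma$ and every $F\in\mathcal P$,*
$$\mathbb P_F\big(|\rho_{n,t}-\rho(F)|>\epsilon\big)\le2\exp\big(-nt+2\sqrt{nt\,\ell_n}\big).$$
*Hence $p_n(\epsilon)\le2\psi_n(nt)$ for every finite $t\in[0,\gamma]$.*

*(b) We have $p_n(\epsilon)\ge\frac14e^{-2n\gamma}$. If $1/n\le\gamma\le1$, then*
$$p_n(\epsilon)\ge\exp\big(-n\gamma-6(n\gamma)^{2/3}\big).$$

*Proof.* See Section 9.3.

This gives a dichotomy. Either $p_n(\epsilon)\ge1/4$ for every $n$, or $p_n(\epsilon)$ decays exponentially, however heavy the tails are.

Let $N(\epsilon,\delta)=\min\{n:p_n(\epsilon)\le\delta\}$ be the sample complexity.

**Corollary 7.** *There is a universal $c$ such that, whenever $0<\gamma\le1$ and $\delta\le1/8$,*
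$$\frac{\log(1/(4\delta))}{2\gamma}\le N(\epsilon,\delta)\le\frac{c\log(1/(\gamma\delta))}{\gamma}.$$
*Moreover, uniformly in $\rho$, $\mathcal P$ and $\epsilon$,*
$$N(\epsilon,\delta)=(1+o(1))\frac{\log(1/\delta)}{\gamma}\qquad\text{as}\quad\frac{\log(1/\delta)}{\log(e/\gamma)}\to\infty .$$

*Proof.* See Section 9.3.

### 5.2 The threshold $\log n$ is necessary

For linear functionals on convex classes, no logarithm is needed. Coherent risk measures behave differently.

**Theorem 8.** *Let $\mathcal P$ consist of the laws on $[0,\infty)$ with fourth moment at most $1$. There are a law-invariant coherent risk measure $\rho$ on $L^4$ and constants $c,c'>0$ such that, with $\epsilon_n=c(\log n)^{3/4}/\sqrt n$,*
$$n\gamma(\epsilon_n)\ge c'\log n\ \text{ for all large }n,\qquad\text{and yet}\qquad\liminf_{n\to\infty}p_n(\epsilon_n)\ge\tfrac12 .$$

*Proof.* See Section 9.3.

In this example every pair of laws with risks more than $2\epsilon_n$ apart can be distinguished with error at most $n^{-c'}$, but the risk cannot be estimated to accuracy $\epsilon_n$. Thus $\ell_n$ cannot be replaced by $o(\log n)$ in Theorem 6, for any estimator.

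## 6 Concentration bounds for an individual distribution

For an arbitrary law $F$, define
$$\mathcal N_t(F)=\Big\{G\ll F:\frac{dG}{dF}\le2,\ \chi^2(G\|F)\le t\Big\},\qquad \omega_F(t)=\sup_{G\in\mathcal N_t(F)}|\rho(G)-\rho(F)| .$$
In this section, the domain of $\rho$ is assumed to contain these neighborhoods and the finitely supported laws.

**Theorem 9.** *Let $F$ be any law and let $0<\delta<1/4$.*

*(a) Suppose that $k=\lceil36r_n(\delta)\rceil\le n/4$. With probability at least $1-\delta$, simultaneously for all monotone $\rho$,*
$$|\rho(\widehat F_{n,k})-\rho(F)|\le\omega_F(4k/n).$$

*(b) Let $t=\log(1/(4\delta))/(2n)$ and $\epsilon<\frac12\omega_F(t)$. For every estimator $\hat\rho$, even one designed with knowledge of $F$, some $G\in\mathcal N_t(F)$ satisfies $\mathbb P_G(|\hat\rho-\rho(G)|>\epsilon)\ge\delta$.*

*Proof.* See Section 9.4.

For $\delta\le1/n$, the radii in (a) and (b) differ by at most a universal factor.

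## 7 Concentration bounds for heavy-tailed distributions

Theorem 6 reduces concentration to a deterministic comparison of two laws. We carry out this comparison on $\mathcal P=\mathcal M_p(B)$.

Let $W_1$ be the Wasserstein distance, and let $G|_\tau$ be $G$ truncated to $[-\tau,\tau]$. Prashanth and Bhat call $\rho$ *type T2* if, for suitable positive constants and all $F,G$ and $\tau>0$,
$$|\rho(F)-\rho(G|_\tau)|\le L_1W_1(F,G)^{\alpha_1}\tau^{q}+L_2\int_{K_1\tau}^\infty(1-F)^{\alpha_2}+L_3\int_{-\infty}^{-K_2\tau}F^{\alpha_3}.\tag{2}$$

**Corollary 10.** *Let $\rho$ be monotone.*

*(a) If $\rho$ is $L$-Lipschitz in $W_1$ and $1<p\le2$, then*
$$\gamma(\epsilon)\ge\Big(\frac{\epsilon}{2^{1/p}LB}\Big)^{p/(p-1)} .$$
*For $p=2$ this is $\epsilon^2/(2L^2B^2)$. It is asymptotically exact as $\epsilon\to0$ for CVaR at any level $\alpha\in[0,1)$, with $L=1/(1-\alpha)$.*

*(b) If $\rho$ is type T2, $p>1$ and $p\min\{\alpha_2,\alpha_3\}>1$, then $\gamma(\epsilon)>0$ for every $\epsilon>0$.*

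Now let $u$ be a nondecreasing Lipschitz utility, and let $w^\pm:[0,1]\to[0,1]$ be nondecreasing weights with $w^\pm(0)=0$. The CPT value is
$$\rho(F)=\int_0^\infty w^+(1-F(x))u'(x)\,dx-\int_{-\infty}^0w^-(F(x))u'(x)\,dx .$$

**Corollary 11.** *Suppose that one of the following holds.*

*(i) The weights are $\alpha$-Hölder, with $\alpha\in(0,1]$. Put $b=\alpha/2$.*

*(ii) The weights are absolutely continuous, with derivatives at most $L\min\{v,1-v\}^{\alpha-1}$ at $v$, where $\alpha\in(1/2,1]$. Put $b=1/2$.*

*If $\alpha p>1$ and $\alpha-1/p\ne b$, then*
$$\gamma(\epsilon)\ge c\,\epsilon^{1/\beta},\qquad\beta=\min\{b,\alpha-1/p\},$$
*where $c>0$ does not depend on $\epsilon$. In neither case can $\beta$ be increased in general.*

*Proof of both corollaries.* See Section 9.5.

The weights of Tversky and Kahneman (1992) satisfy (ii) with $\alpha=0.61$. For them, a tenth moment gives an exponent of order $\epsilon^2$. The Wasserstein approach gives $\epsilon^{2/0.61}$ even for bounded losses.

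If $F\in\mathcal M_p(B)$, every $G\in\mathcal N_t(F)$ lies in $\mathcal M_p(2^{1/p}B)$ and satisfies $\mathsf C(F,G)\le t$. Each bound $\gamma(\epsilon)\ge c\epsilon^{1/\beta}$ above therefore gives the winsorized estimator an error of order $(\log(n/\delta)/n)^\beta$ in Theorem 9. So truncation at sample quantiles removes the polynomial dependence on $1/\delta$.

## 8 Application: Risk-sensitive bandits

There are $K$ arms, with loss distributions $F^{(1)},\dots,F^{(K)}$ in a known tail class. Let $\rho_*=\min_i\rho(F^{(i)})$ and $\Delta_i=\rho(F^{(i)})-\rho_*$. The regret is $R_n=\sum_i\Delta_iT_i(n)$, where $T_i(n)$ counts the pulls of arm $i$ in $n$ rounds.

We use the confidence bound scheme of Auer et al. (2002). First pull each arm once. At a later round $m$, an arm with $s$ samples receives the index $\rho^-(9\ell_m/s)$, computed from those samples. Pull an arm of smallest index.

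**Theorem 12.** *For every monotone risk measure on a tail class,*
$$\mathbb ER_n\le\sum_{i:\Delta_i>0}\Delta_i\Big(\frac{9(3+\log n)}{\gamma(\Delta_i/3)}+2\Big).$$

*Proof.* See Section 9.6.

For CPT with $\alpha$-Hölder weights and a moment bound of order $p>2/\alpha$, the leading term is $O(\sum_i\Delta_i^{1-2/\alpha}\log n)$. This is the order that Gopalan et al. (2017) proved optimal for bounded arms. Prashanth and Bhat asked whether their weaker bound for sub-Gaussian arms and $\alpha>1/2$ could be improved. Theorem 12 shows that the bounded-arm order is attainable.

## 9 Proofs

### 9.1 Proofs of the claims in Section 2

**Proof of Lemma 1.** Write $X_i=F^{-1}(U_i)$ with $U_i$ independent and uniform. Let $H_n$ be the empirical distribution function of the $U_i$, and let $H$ be its least concave majorant on $[0,1]$. Then $F_n=H_n\circ F\le H\circ F$. Put $T=n\int g\log g$.

*Step 1: the law of the faces.* The graph of $H$ consists of $m$ rising segments, called faces, followed by a flat segment. Let face $j$ have horizontal length $y_j$ and contain $n_j$ sample points, counting its right endpoint. Then
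$$T=\sum_{j=1}^mn_j\log\frac{n_j}{ny_j}.$$

Fix positive integers $n_1,\dots,n_m$ with sum $n$. The successive increments, starting from $0$, of the order statistics of ranks $n_1,n_1+n_2,\dots,n$ have density
$$n!\prod_j\frac{y_j^{n_j-1}}{(n_j-1)!}\qquad\text{on }\Big\{y_j>0,\ \sum_jy_j<1\Big\}.$$
These order statistics are the vertices of $H$ exactly when the ratios $n_j/y_j$ decrease and $H_n$ stays below each chord.

Given the increments, the $n_j$ spacings within interval $j$ are exchangeable, and different intervals are independent. Almost surely, exactly one cyclic shift of these spacings keeps $H_n$ below the chord. It is the shift that starts at the minimum of the centered partial sums. So the chord condition has conditional probability $\prod_j1/n_j$, and the faces have density
$$n!\prod_j\frac{y_j^{n_j-1}}{n_j!}$$
on the region where $n_j/y_j$ decreases. This density and $T$ are symmetric in the faces. We may therefore drop the ordering constraint and divide by $m!$.

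*Step 2: an exponential moment.* Fix $a\in(0,1]$, and put $J(x)=\Gamma(x+1)e^xx^{-x}$. Dirichlet's integral gives
$$\int_{\sum y_j<1}\prod_jy_j^{an_j-1}\,dy=\frac{\prod_j\Gamma(an_j)}{\Gamma(an+1)} .$$
We also have, for each integer $j\ge1$,
$$\frac{j^{(1-a)j}\,\Gamma(aj+1)}{j!}=\frac{J(aj)}{J(j)}\,(a^ae^{1-a})^j .$$
The geometric factors cancel because $\sum n_j=n$. Hence
$$\mathbb Ee^{(1-a)T}=\frac{J(n)}{J(an)}\sum_{m\ge1}\frac1{m!}\sum_{n_1+\dots+n_m=n}\ \prod_j\frac{J(an_j)}{an_jJ(n_j)}\le\frac{J(n)}{J(an)}\exp\Big(\sum_{j=1}^n\frac{J(aj)}{ajJ(j)}\Big).$$

We claim that $\sqrt{2\pi x}\le J(x)\le1+\sqrt{2\pi x}$ for $x>0$. The lower bound is Stirling's. For the upper bound, write
$$J(x)=x\int_{-1}^\infty e^{-x(v-\log(1+v))}\,dv .$$
For $v<0$, use $v-\log(1+v)\ge v^2/2$. For $v>0$, substitute $z^2/2=v-\log(1+v)$. Then $z\le v$, so $dv=(z+z/v)\,dz\le(z+1)\,dz$. The two Gaussian integrals give the claim.

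It follows that
$$\sum_{j=1}^n\frac{J(aj)}{ajJ(j)}\le\frac{1+\log n}{\sqrt a}+\frac{\zeta(3/2)}{a\sqrt{2\pi}}\le\frac{2.05+\log n}{a},\qquad\frac{J(n)}{J(an)}\le\frac{1.4}{\sqrt a}\le e^{1/(2a)} .$$
Thus $\mathbb Ee^{(1-a)T}\le e^{\ell_n/a}$. For $x\ge\ell_n$, apply Markov's inequality with $a=\sqrt{\ell_n/x}$. For $x<\ell_n$, we have $\psi_n(x)\ge1$. ∎

**Proof of Lemma 3.** Cauchy–Schwarz gives $(\int\sqrt{fg})^{2n}\le2A_n$, which proves the first claim.

For the second, we use exponential tilting. Write $C=\mathsf C(F,G)$ and
$$\Lambda(s)=\log\int_{\{fg>0\}}f^sg^{1-s}.$$
This function is convex, continuous and nonpositive on $[0,1]$, with minimum $-C$. After exchanging $F$ and $G$ if necessary, the minimum is attained at some $s\le1/2$.

Let $Q$ have density $e^Cf^sg^{1-s}\mathbf 1\{fg>0\}$, and put $Z=\log(f/g)$. All expectations below are under $Q$ or $Q^{\otimes n}$. We have $\mathbb Ee^{\theta Z}\le e^C$ for $\theta\in[-s,1-s]$. Minimality gives $\mathbb EZ\ge0$, with equality if $s>0$. So $sZ$ is centered, and
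$$\mathbb E(sZ)^2\le\mathbb E(e^{sZ}+e^{-sZ}-2)\le2(e^C-1)\le4C .$$

Let $S$ be the sum of $n$ independent copies of $Z$, and put $W=(1-s)S$. Changing measure gives
$$A_n\ge e^{-r}\,\mathbb E\min\{e^W,e^{-sS}\}.$$
Put $x=4r^{2/3}$ and $\pi_0=\mathbb P(W\ge-x)$. Since $\mathbb Ee^{W-r}\le1$, we have $\mathbb E(W-r)_+\le1$. Therefore
$$0\le\mathbb EW\le-x(1-\pi_0)+r\pi_0+1,\qquad\text{so}\qquad\pi_0\ge\frac{x-1}{x+r}\ge\tfrac35r^{-1/3}.$$
Chebyshev's inequality gives $\mathbb P(sS>x)\le4r/x^2=\frac14r^{-1/3}$. Consequently
$$A_n\ge\tfrac7{20}r^{-1/3}e^{-r-4r^{2/3}}\ge2e^{-r-6r^{2/3}},$$
where the last step uses $r\ge1$. ∎

### 9.2 Proof of the claim in Section 3

**Proof of Lemma 5.** Choose $Q_1\preceq F_n\preceq Q_2$ with $D(Q_1\|G)\le t$ and $D(Q_2\|G')\le t$. Couple $Y_1\sim Q_1$ and $Y_2\sim Q_2$ so that $Y_1\le Y_2$. Let $Z$ be the point of $[Y_1,Y_2]$ nearest to zero, and let $Q$ be its law. Then
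$$Y_1\le Z\le\max\{Y_1,0\},\qquad\min\{Y_2,0\}\le Z\le Y_2 .$$

Let $K_j$ be the conditional law of $Z$ given $Y_j$. After redefining these kernels as the identity on null sets, we may assume that, for every $y$,
$$K_1\big(y,[y,\max\{y,0\}]\big)=1,\qquad K_2\big(y,[\min\{y,0\},y]\big)=1 .$$
Both kernels move points towards zero, so $GK_1$ and $G'K_2$ belong to $\mathcal P$. The first moves points up and the second moves them down, so $GK_1\succeq G$ and $G'K_2\preceq G'$.

Since $Q_1K_1=Q=Q_2K_2$, data processing and (1) give $\mathsf C(GK_1,G'K_2)\le t<\gamma(\epsilon)$. Hence
$$\rho(G)-\rho(G')\le\rho(GK_1)-\rho(G'K_2)\le2\epsilon .\qquad∎$$

### 9.3 Proofs of the claims in Section 5

**Proof of Theorem 6.** (a) By Corollary 2, $F\in\mathcal U_t\cap\mathcal L_t$ with probability at least $1-2\psi_n(nt)$. On this event, $\rho(F)\in[\rho^-(t),\rho^+(t)]$. By Lemma 5, this interval has length at most $2\epsilon$, so its midpoint is within $\epsilon$ of $\rho(F)$. The bound on $p_n$ is trivial at $t=0$ and extends to $t=\gamma$ by continuity.

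(b) Suppose that $\rho(F)-\rho(G)>2\epsilon$. No estimate is within $\epsilon$ of both values, so
$$\max_{P\in\{F,G\}}\mathbb P_P\big(|\hat\rho-\rho(P)|>\epsilon\big)\ge\tfrac12A_n(F,G).\tag{3}$$
Apply Lemma 3 along a sequence of pairs with $\mathsf C(F,G)\to\gamma$. ∎

**Proof of Corollary 7.** The first lower bound follows from $p_n\ge\frac14e^{-2n\gamma}$. For the upper bound, it suffices that $n\gamma\ge r_n(\delta)$. Since $r_n(\delta)\le2\log(2/\delta)+8\ell_n$, this holds for $n=\lceil c_0\log(1/(\gamma\delta))/\gamma\rceil$ with a large universal $c_0$.

For the asymptotic statement, put $L=\log(1/\delta)$, fix $\eta\in(0,1)$, and let $n_\pm=\lceil(1\pm\eta)L/\gamma\rceil$. In the stated limit, $n_\pm\gamma=(1\pm\eta+o(1))L$ and $\ell_{n_\pm}=o(L)$. Theorem 6 then gives $p_{n_+}\le\delta<p_{n_-}$ eventually. The claim follows because $p_n$ is nonincreasing in $n$. ∎

**Proof of Theorem 8.** The idea is to place one unknown sign at each of about $\log n$ tail levels. The risk measure separates two lists of sign vectors, although the corresponding mixtures are statistically indistinguishable.

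*Step 1: a family of spectral risk measures.* For $\theta\in\{\pm1\}^{\{0,1,\dots\}}$, put $u_k=16^{-k}$, $s_k=(7+\theta_k)/10$ and
$$w_\theta(u)=\inf_{k\ge0}8^{-k}\big(1-s_k+s_ku/u_k\big),\qquad u\in[0,1].$$
This function is concave and nondecreasing, and $w_\theta(0)=0$.

Let $u=vu_k$ with $v\in[0.9,1.1]$. The $j$th term of the infimum, multiplied by $8^k$, equals $8^{k-j}(1-s_j)+2^{j-k}s_jv$. This is at most $1.08$ for $j=k$, at least $1.6$ for $j<k$, and at least $1.08$ for $j>k$. So the $k$th term attains the infimum. In particular, $w_\theta(u_k)=8^{-k}$, which gives $w_\theta(1)=1$ and $w_\theta(u)\le8u^{3/4}$.

For a nonempty set $\Theta$ of sign sequences, define
$$\rho(F)=\sup_{\theta\in\Theta}\int_0^1F^{-1}(1-u)\,dw_\theta(u).$$
As a supremum of spectral risk measures, $\rho$ is law-invariant and coherent. For nonnegative losses it equals $\sup_\theta\int_0^\infty w_\theta(1-F(x))\,dx$. The bound on $w_\theta$ makes it finite on $L^4$.

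*Step 2: comparison of two laws.* We show that for every $\Theta$, all $F,G\in\mathcal P$ and all $\tau\in(0,1)$,
$$|\rho(F)-\rho(G)|\le16\,h(F,G)\,(1+\log(1/\tau))^{1/4}+24\sqrt\tau.\tag{4}$$
Let $\mu=(F+G)/2$ and $m(x)=\mu((x,\infty))$, so that $m(x)\le x^{-4}$. For $u<v$, concavity gives
$$w_\theta(v)-w_\theta(u)\le(v-u)\,w_\theta(v)/v\le8(v-u)v^{-1/4}.$$
Therefore
$$|\rho(F)-\rho(G)|\le8\int_{\{x>0:\,m(x)>0\}}|F(x)-G(x)|\,m(x)^{-1/4}\,dx .$$
Since $|F-G|\le2m$, the region $\{m<\tau\}$ contributes at most
$$16\int_0^\infty\min\{\tau,x^{-4}\}^{3/4}\,dx=24\sqrt\tau .$$

For the remaining region, put
$$\varphi(y)=\int_0^ym(x)^{-1/4}\mathbf 1\{m(x)\ge\tau\}\,dx\le y\,\max\{\tau,\mu([y,\infty))\}^{-1/4}.$$
By Fubini's theorem and Cauchy–Schwarz, this region contributes at most
$$8\int\varphi\,|f-g|\le16\,h(F,G)\,\|\varphi\|_{L^2(\mu)} .$$
If $Y\sim\mu$, then $\mu([Y,\infty))$ is stochastically at least uniform. Cauchy–Schwarz now gives
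$$\|\varphi\|_{L^2(\mu)}^4\le\mathbb EY^4\int_0^1\frac{du}{\max\{\tau,u\}}\le1+\log(1/\tau).$$
This proves (4). Taking $\tau=1/n$ and using $h^2\le2\mathsf C$ shows that, for each $c>0$, there is $c'>0$ with $n\gamma(\epsilon_n)\ge c'\log n$ for all large $n$.

*Step 3: the hypotheses.* Let $d$ be a power of two, let $I_d=\{d,\dots,2d-1\}$, and let $n\ge2^{8d}$. Put
$$\eta=1/200,\qquad a=(18d)^{-1/4},\qquad x_k=a(2^{k+1}-2^d).$$
Then $x_{d-1}=0$ and $x_k-x_{k-1}=a2^k$. For $\sigma\in\{\pm1\}^{I_d}$ or $\sigma=0$, let $P_\sigma$ be the law on $\{0\}\cup\{x_k:k\in I_d\}$ with
$$P_\sigma([x_k,\infty))=u_k+\eta\sigma_k\sqrt{u_k/n},\qquad k\in I_d .$$
Since $nu_k\ge1$, these numbers lie in $[0.9u_k,1.1u_k]$. The fourth moment is at most $16\cdot1.1\,da^4\le1$, so $P_\sigma\in\mathcal P$.

Under $P_0$, the atom $x_k$ has mass at least $15u_k/16$. Passing to $P_\sigma$ changes this mass by at most $\frac54\eta\sqrt{u_k/n}$. So each such atom contributes at most $5\eta^2/(3n)$ to $\chi^2(P_\sigma\|P_0)$. The atom at zero contributes at most $\eta^2/(15n)$. Hence
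$$\Big\|\frac{dP_\sigma^{\otimes n}}{dP_0^{\otimes n}}\Big\|^2_{L^2(P_0^{\otimes n})}=\big(1+\chi^2(P_\sigma\|P_0)\big)^n\le e^{2\eta^2d}=e^{d/20000}.\tag{5}$$
By Step 1, there is a number $c_d$, independent of $\theta$ and $\sigma$, such that
$$\int_0^\infty w_\theta(1-P_\sigma(x))\,dx=c_d+\frac{a\eta}{10\sqrt n}\sum_{k\in I_d}(7+\theta_k)\sigma_k.\tag{6}$$

*Step 4: two lists.* Draw lists $\mathcal A_d$ and $\mathcal B_d$, each of $M=\lceil e^{d/10000}\rceil$ uniform elements of $\{\pm1\}^{I_d}$, all independently. Consider the conditions
$$\Big|\sum_k\sigma_k\Big|\le\frac d{30}\quad(\sigma\in\mathcal A_d\cup\mathcal B_d),\qquad\langle\theta,\sigma\rangle\le\frac d{30}\quad(\theta\in\mathcal A_d,\ \sigma\in\mathcal B_d).\tag{7}$$
By Hoeffding's inequality, they fail with probability at most $(4M+M^2)e^{-d/1800}$, which tends to zero.

Let $V_n$ be the total variation distance between the uniform mixtures of $P_\sigma^{\otimes n}$ over the two lists. The difference of their densities is an average of $M$ independent centered random elements of $L^2(P_0^{\otimes n})$. By (5),
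$$\mathbb EV_n\le\tfrac12\big(2e^{d/20000}/M\big)^{1/2}\le e^{-d/40000}.$$
By Markov's inequality and a union bound, for every sufficiently large $d$ we can fix lists that satisfy (7) and have $V_n\le1/d$ for all $8d$ values $n=2^j$ with $8d\le j<16d$. For the finitely many remaining $d$, fix any nonempty list $\mathcal A_d$.

The blocks $I_d$ partition the positive integers. Let $\Theta$ consist of the sequences with $\theta_0=1$ whose restriction to each $I_d$ belongs to $\mathcal A_d$. This defines one risk measure $\rho$, independent of $n$.

*Step 5: conclusion.* Let $n=2^j$ be large, and choose $d$ with $8d\le j<16d$. Put $\lambda=a\eta/(10\sqrt n)$. By (6) and (7),
$$\rho(P_\sigma)\ge c_d+\tfrac{23}{30}\lambda d\quad(\sigma\in\mathcal A_d),\qquad\rho(P_\sigma)\le c_d+\tfrac8{30}\lambda d\quad(\sigma\in\mathcal B_d).$$
Thresholding an estimator halfway between these values gives a test between the two mixtures. Therefore $p_n(\epsilon)\ge(1-1/d)/2$ whenever $\epsilon<\lambda d/4$.

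Since $d>(\log_2n)/16$, the quantity $\lambda d/4$ is at least a constant times $(\log n)^{3/4}/\sqrt n$. For general $n$, pass to the next power of two and use that $p_n$ is nonincreasing in $n$. ∎

### 9.4 Proof of the claim in Section 6

**Proof of Theorem 9.** (a) Write $\kappa=k/n$ and $\widehat F=\widehat F_{n,k}$, and take $H,g$ from Lemma 1. With probability at least $1-\delta/2$,
$$s^2:=\int_0^1(\sqrt g-1)^2\le\int_0^1g\log g\le\kappa/36 .$$
Work on this event. The triangle inequality in $L^2[0,v]$ and in $L^2[v,1]$ gives
$$|\sqrt{H(v)}-\sqrt v|\le s,\qquad|\sqrt{1-H(v)}-\sqrt{1-v}|\le s.\tag{8}$$
Define
$$\Phi(v)=\min\{2v,\ H(v)+\kappa,\ 1\}.$$
This is a concave distribution function on $[0,1]$, with $0\le\Phi'\le2$.

We first show that $\widehat F\le\Phi\circ F$. The definition of $\widehat F$, together with $\kappa\le1/4$, gives
$$\widehat F\le F_n+\kappa,\qquad\widehat F\le\tfrac43F_n\,\mathbf 1\{F_n\ge\kappa\}.$$
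Fix $x$ and let $v=F(x)$. The first inequality gives $\widehat F(x)\le H(v)+\kappa$. If $\widehat F(x)>0$, then $H(v)\ge\kappa\ge36s^2$, and (8) yields $\sqrt v\ge\frac56\sqrt{H(v)}$. Hence $\widehat F(x)\le\frac43\cdot\frac{36}{25}v\le2v$, as required.

Next we bound $\int(\Phi'-1)^2$, according to which term attains the minimum.

- If $\Phi(v)=2v$, then $2v\le(\sqrt v+s)^2+\kappa\le\frac32v+3s^2+\kappa$. So $v\le13\kappa/6$.
- If $\Phi(v)=1$, then $1-H(v)\le\kappa$. By (8), $1-v\le49\kappa/36$.
- At almost every other point, $\Phi'=g\le2$. So $(\Phi'-1)^2\le6(\sqrt g-1)^2$.

Since $(\Phi'-1)^2\le1$ throughout,
$$\int_0^1(\Phi'-1)^2\le\Big(\frac{13}6+\frac{49}{36}+\frac16\Big)\kappa<4\kappa .$$
The law $G^-=\Phi\circ F$ is the image of the density $\Phi'$ under $F^{-1}$. By data processing it belongs to $\mathcal N_{4\kappa}(F)$, and we have shown that $G^-\preceq\widehat F$.

By reflection, with probability at least $1-\delta/2$ there is also $G^+\in\mathcal N_{4\kappa}(F)$ with $G^+\succeq\widehat F$. When both exist, every monotone $\rho$ satisfies $\rho(G^-)\le\rho(\widehat F)\le\rho(G^+)$.

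(b) Choose $G\in\mathcal N_t(F)$ with $|\rho(G)-\rho(F)|>2\epsilon$. Then $\mathsf C(F,G)\le D(G\|F)\le t$. By (3) and Lemma 3, the error probability is at least $\frac14e^{-2nt}=\delta$ under $F$ or under $G$. Both laws belong to $\mathcal N_t(F)$. ∎

### 9.5 Proofs of the claims in Section 7

Throughout, $F,G\in\mathcal M_p(B)$ and $h=h(F,G)$.

**Proof of Corollary 10.** (a) For $1<p\le2$, we have $|f-g|\le|\sqrt f-\sqrt g|^{2-2/p}(\sqrt f+\sqrt g)^{2/p}$. Kantorovich duality and Hölder's inequality give
$$W_1(F,G)\le\int|x|\,|f-g|\le h^{2-2/p}(4B^p)^{1/p}\le2^{1+1/p}B\,\mathsf C(F,G)^{1-1/p}.\tag{9}$$
This proves the bound on $\gamma$.

For sharpness, fix $0<v<1-\alpha$ and let $s\downarrow0$. Consider the two laws with mass $v(1\pm s)$ at $B/\sqrt{v(1+s)}$ and the rest at zero. Their CVaRs differ by $(2+o(1))LBs\sqrt v$, and their Chernoff information is $(1+o(1))vs^2/(2(1-v))$. So
$$\limsup_{\epsilon\to0}\frac{\gamma(\epsilon)}{\epsilon^2}\le\frac1{2L^2B^2(1-v)} .$$
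Now let $v\to0$.

(b) Apply (2) to the pairs $(F,G)$ and $(G,G)$. By Markov's inequality, the tail integrals tend to zero uniformly on $\mathcal M_p(B)$ as $\tau\to\infty$. So for some $\tau=\tau(\epsilon)$,
$$|\rho(F)-\rho(G)|\le L_1W_1(F,G)^{\alpha_1}\tau^q+\epsilon .$$
A gap above $2\epsilon$ therefore bounds $W_1(F,G)$ away from zero. Apply (9) with $\min\{p,2\}$ in place of $p$. ∎

**Proof of Corollary 11.** Let $h_0(v,v')$ be the Hellinger distance between Bernoulli laws with parameters $v,v'$. In both cases, each weight $w$ satisfies $w(v)\le cv^\alpha$ and
$$|w(v)-w(v')|\le c\,h_0(v,v')^{2b}\max\{v,v'\}^{\alpha-b}.$$
In case (i), this follows from $|v-v'|\le2h_0\sqrt{\max\{v,v'\}}$. In case (ii), write $v=\sin^2\phi$. The derivative of $w(\sin^2\phi)$ is at most $2Lv^{\alpha-1/2}$, and $h_0=2\sin(|\phi-\phi'|/2)$.

By data processing, $h_0(F(x),G(x))\le h$ for each $x$. With $S(x)=\min\{1,(B/x)^p\}$, Markov's inequality gives
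$$|\rho(F)-\rho(G)|\le c\int_0^\infty\min\big\{h^{2b}S(x)^{\alpha-b},\,S(x)^\alpha\big\}\,dx .$$
If $p(\alpha-b)>1$, the first term is integrable, and the bound is $O(h^{2b})$. If $p(\alpha-b)<1$, splitting at $x=Bh^{-2/p}$ gives $O(h^{2\alpha-2/p})$. Thus $|\rho(F)-\rho(G)|\le c\,\mathsf C(F,G)^\beta$.

For sharpness, take $u(x)=x$.

- With $w^+(v)=v^\alpha$, compare the point mass at zero with the law that moves mass $t$ to $Bt^{-1/p}$. The risk gap is $Bt^{\alpha-1/p}$, and $\mathsf C=-\log(1-t)$.
- The laws on $\{0,B\}$ with mass $\frac12\pm s$ at $B$ have $\mathsf C\asymp s^2$. With the same weight, their risk gap is of order $s$, which handles (ii).
- With $w^+(v)=\frac12+\frac12\operatorname{sgn}(2v-1)|2v-1|^\alpha$, the last pair has a gap of order $s^\alpha$, which handles (i). ∎

### 9.6 Proof of the claim in Section 8

**Proof of Theorem 12.** Fix an optimal arm and a suboptimal arm $i$. Call round $m$ *good* if, for every $s\le m$ and $t=9\ell_m/s$, both of the following hold for the first $s$ samples of these arms:

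- the law of the optimal arm belongs to its set $\mathcal L_t$;
- $F^{(i)}$ belongs to the set $\mathcal U_t$ of arm $i$.

Since $\psi_s(9\ell_m)\le e^{-3\ell_m}$, Corollary 2 shows that round $m$ is bad with probability at most $2e^{-9}m^{-2}$. The expected number of bad rounds is less than one.

Suppose that arm $i$ has $s\ge1$ samples and is pulled in a good round $m$. Its index is then at most $\rho_*$. So its set $\mathcal L_t$ contains a law $G'$ with $\rho(F^{(i)})-\rho(G')>2\Delta_i/3$. Since $F^{(i)}\in\mathcal U_t$, Lemma 5 forces $t\ge\gamma(\Delta_i/3)$. Hence $s\le9\ell_n/\gamma(\Delta_i/3)$.

Adding the initial pull and the bad rounds gives $\mathbb ET_i(n)\le9\ell_n/\gamma(\Delta_i/3)+2$. Multiply by $\Delta_i$ and sum over $i$. ∎

## 10 Conclusions

For a monotone risk measure on a tail class, the hardest pair of distributions determines the optimal concentration exponent once $n\gamma\gg\log n$, and this threshold cannot be lowered in general.

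Below the threshold, particular risk measures can do better, as the Wasserstein bounds for light tails show. We do not claim that the remainders in Theorem 6 are optimal above the threshold. The winsorized estimator needs only sorting and one evaluation of $\rho$. The midpoint estimator, which attains the exact exponent, requires an optimization over $\mathcal P$, and we have not studied its computational cost.
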